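# Sharp local energy decay for damped waves on asymptotically Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact rate of local energy decay for the damped wave equation under the hypotheses of Bouclet and Royer. If the perturbation decays with exponent $\rho>0$, the rate is $t^{-d}$ in even dimension and $t^{-d-\rho}$ in odd dimension, with optimal weights and no loss of derivatives. We also treat dampings of critical size $O(|x|^{-1})$, with no smallness assumption. There we obtain $t^{-d}\log t$, and the logarithm can occur.

## 1. Setting and results

Let $d\ge3$. Let $S^m$ be the class of smooth functions on $\mathbb R^d$ with $|\partial^\alpha b|\le C_\alpha\langle x\rangle^{m-|\alpha|}$. We consider real solutions of
$$Pu:=w(x)\partial_t^2u+a(x)\partial_tu-\operatorname{div}(G(x)\nabla u)=0,\qquad (u,\partial_tu)|_{t=0}=f=(f_0,f_1).$$
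We assume throughout:

**(H1)** $G$ is symmetric positive definite, $w>0$ and $a\ge0$. Moreover $G-I,\ w-1\in S^{-\rho_0}$ and $a\in S^{-1-\rho}$, where $\rho_0>0$ and $0\le\rho\le\rho_0$.

**(H2)** Every bounded complete unit-speed geodesic of the metric $wG^{-1}$ meets $\{a>0\}$.

The main theorem of [BR] concerns $w=1$ and $\rho>0$. Laplace–Beltrami operators correspond to $w=\sqrt{\det g}$ and $G=wg^{-1}$. We also allow the critical case $\rho=0$.

### Previous results

This survey is from memory, and the novelty claims below are relative to it. Unless stated otherwise, rates refer to local norms of the first derivatives of $u$.

* Bouclet–Royer [BR] proved the rate $t^{-d+\varepsilon}$ for $\rho>0$, with weights of order $\delta>d+\frac12$ and a loss of one derivative. They asked whether the short-range condition on $a$ is sharp. Royer [R] removed the loss of a derivative.
* For $a=0$, Bouclet–Burq [BB] obtained the Euclidean rates without $\varepsilon$.
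* The best result I know for this class is due to Fahs–Royer [FR]. For every $\rho_1<\min(\rho,1)$, they show that $u$ differs locally from a free wave by $O(t^{1-d-\rho_1})$. This corresponds to the rate $t^{-d}$ in even dimension and $t^{-d-\rho_1}$ in odd dimension.
* Faster rates are known under further hypotheses. For odd $d$, $a=0$ and short-range metrics, [BH] gives roughly $t^{-\rho}$. For $d=3$ and $\rho\ge1$, work on Price's law [T, H, Mo, MW] gives $u=O(t^{-2-\rho})$, with loss of derivatives and with structural assumptions when $\rho$ is an integer. Coefficients with expansions at infinity are treated in [GHS, LO].
* For $a\asymp\langle x\rangle^{-1}$, the global energy estimates of [ITY] give at best $t^{-d/2}$.

### New results

Put $\rho'=\min(\rho,\frac14)$ and
$$\gamma=\begin{cases}d+\rho,&d\text{ odd},\\ d,&d\text{ even},\end{cases}\qquad \ell(t)=\begin{cases}1,&\rho>0,\\ \log(2+t),&\rho=0.\end{cases}$$
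Let $\mathcal N(f)=\|\langle x\rangle^\gamma\nabla f_0\|_2+\|\langle x\rangle^\gamma f_1\|_2$.

**Theorem A.** For all $f\in\dot H^1\times L^2$ and $t\ge0$,
$$\|\langle x\rangle^{-\gamma}\partial_tu(t)\|_2+\frac{\|\langle x\rangle^{-\gamma}\nabla u(t)\|_2}{\ell(t)}+\frac{\|\langle x\rangle^{-\gamma}u(t)\|_2}{\langle t\rangle}\le C\langle t\rangle^{-\gamma}\mathcal N(f).$$

Let $E$ be the forward fundamental solution of $\Box=\partial_t^2-\Delta$. For even $d$ and $t>0$, set $\Phi(t)=E(t,0)=c_dt^{1-d}$, where $c_d\ne0$.

For odd $d$ and $r=|x|>0$ we have
$$E=r^{2-d}p(r\partial_t)\delta(t-r),\qquad \partial_rE=-r^{1-d}q(r\partial_t)\delta(t-r).$$
Here $p$ is a polynomial of exact degree $(d-3)/2$, and $q(z)=(d-2+z)p(z)-zp'(z)$. In this case set, for $t>0$,
$$\Phi(t)=-\int|y|^{4-2d}\Big[\big((w-1)\partial_t^2+a\partial_t\big)p(|y|\partial_t)^2+\frac{(G-I)y\cdot y}{|y|^4}\,q(|y|\partial_t)^2\Big]\delta(t-2|y|)\,dy .$$

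**Theorem B.** Let $\rho>0$, $f\in C_c^\infty$ and $\mathfrak m=\int(wf_1+af_0)\,dx$. Then, locally uniformly in $x$,
$$u(t,x)=\mathfrak m\,\Phi(t)+O(t^{1-\gamma-\rho'}).$$

**Theorem C (optimality).**

1. For every $d\ge3$ and $\rho>0$ there are admissible coefficients and $f\in C_c^\infty$ with $\limsup_{t\to\infty} t^\gamma\|\partial_tu(t)\|_{L^2(B_1)}>0$.
2. For even $d$ and $\rho=0$ there are admissible coefficients and $f\in C_c^\infty$ with $\limsup_{t\to\infty} \frac{t^d}{\log t}\|\nabla u(t)\|_{L^2(B_1)}>0$.
3. If $a=0$ and $\rho>0$, neither weight exponent in the estimate for $(\partial_t u,\nabla u)$ in Theorem A can be lowered.

These results go beyond the earlier ones in three ways.

* In every odd dimension, the gain $\min(\rho,1)-\varepsilon$ of [FR] becomes the optimal gain $\rho$, for every $\rho>0$, with an explicit leading term.
* The conclusion of [BR] holds for every nonnegative $a\in S^{-1}$, so their short-range condition is not necessary.
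* The weights are optimal, and no derivative is lost.

The even-dimensional profile in Theorem B is essentially contained in [FR]. It is included for use in Theorem C.

**Method.** The proof uses no resolvent estimates. We run Morawetz's iteration for exponential decay [M] in balls whose radius is a small multiple of $t$. Huygens' principle is replaced by a quantitative form of Vainberg's generalized Huygens principle [V]. Gaining one factor $t^{-d/2}$ from the data and one from the observation region is the time-dependent counterpart of the scaling arguments in [BR, BB]. The idea that odd-dimensional tails are generated in the wave zone is familiar from [H, LO].

## 2. Preliminaries

Write $\partial=(\partial_t,\nabla)$, $u[t]=(u(t),\partial_tu(t))$ and $B_r=\{|x|<r\}$. Fix $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$, and put $\chi_L=\chi(\cdot/L)$.

On $\mathcal H=\dot H^1\times L^2$ we use the norm $\|f\|^2=\int G\nabla f_0\cdot\nabla f_0+wf_1^2$. The solution operators form a contraction semigroup $U(t)=e^{t\mathcal A}$, and
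$$\|u[t]\|^2+2\int_0^t\!\!\int au_t^2=\|f\|^2,\qquad \|z[t]-U(t-s)z[s]\|\le C\int_s^t\|Pz\|_2 .\tag{1}$$
Inverses such as $P^{-1}$ denote forward solution operators, and $P^*$ is the formal transpose.

Define the local norm
$$\|f\|_{[r]}^2=\int_{B_r}|\nabla f_0|^2+|x|^{-2}f_0^2+f_1^2 .$$
By Hardy's inequality and scaling, replacing $|x|^{-2}$ by $r^{-2}$ gives an equivalent norm, uniformly in $r$. If $c\ge1$ bounds the propagation speed, then
$$\|f\|_{[r]}\le C\|f\|,\qquad \|U(t)f\|_{[r]}\le C\|f\|_{[r+ct]} .\tag{2}$$
For the second bound, extend $f$ from $B_{r+ct}$ to an element of $\mathcal H$ of comparable norm and use finite propagation speed.

For $L\ge1$, let $Q_L$ be the operator of the same form as $P$ with coefficients
$$\chi_L\cdot(1,0,I)+(1-\chi_L)\cdot(w,a,G).$$
Thus $Q_L=\Box$ on $B_L$ and $Q_L=P$ outside $B_{2L}$. Its energy estimates are uniform in $L$. Put
$$\omega_L=L^{-2}(|x|/L)^{-5/4}\,\mathbf 1_{B_{2L}},\qquad\text{so that}\quad \|\omega_L\|_2=CL^{d/2-2}.$$
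On $B_{2L}$ we have $\langle x\rangle^{-1-\rho}\le CL^{1-\rho'}\omega_L$. Hence
$$|(Q_L-P)\phi|+|(Q_L-P)^*\phi|\le CL^{1-\rho'}\omega_L\big(|\partial\phi|+\langle x\rangle|\partial^2\phi|\big).\tag{3}$$

We also have $P(\mathbf 1_{t\ge0}u)=S_f:=(wf_1+af_0)\delta(t)+wf_0\delta'(t)$. If $f$ is supported in $B_R$, Hardy's inequality gives
$$|\langle S_f,\phi\rangle|\le CR^{d/2}\|f\|\sup_{B_R}\big(|\phi(0,\cdot)|+R|\partial_t\phi(0,\cdot)|\big).\tag{4}$$

Besides textbook results, we quote three facts.

**(F1) Transport of energy** [Gé, FM]. Let $v_n$ solve the undamped equation ($a=0$), with $\|v_n[0]\|\le1$ and $v_n[0]\rightharpoonup0$. Along a subsequence, there is a positive measure $\mu$ of mass at most $1$ on unit-speed geodesics $x(\cdot)$ with the following property. For every $b\in C_c(\mathbb R^{1+d})$, both $\iint b\,w(\partial_tv_n)^2$ and $\iint b\,G\nabla v_n\cdot\nabla v_n$ tend to $\frac12\iint b(t,x(t))\,dt\,d\mu$.

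**(F2) No embedded eigenvalues** [KT]. If $\lambda>0$, $\phi\in L^2$ and $-\operatorname{div}(G\nabla\phi)=\lambda w\phi$, then $\phi=0$. Consequently the generator of the undamped unitary group $U_0(t)$ has no eigenvalues. The eigenvalue $0$ is excluded by integration by parts.

**(F3) Local elliptic estimate.** Let $\tilde G$ be symmetric, bounded and uniformly elliptic. Let $z$ be a smooth solution of $\operatorname{div}(\tilde G\nabla z)=F$, and let $1\le r'<r\le2$. If $1\le p\le q\le\infty$, $q\ge2$ and $1/p-1/q<2/d$, then
$$\|z\|_{L^q(B_{r'})}\le C\big(\|F\|_{L^p(B_r)}+\|z\|_{L^2(B_r)}\big).$$
The constant depends on $\tilde G$ only through its ellipticity bounds. This follows from the bound $C|x-y|^{2-d}$ for the Green function [LSW], Young's inequality, and the De Giorgi–Moser local bound.

## 3. A wave spends little time in a small ball

**Lemma 1.** As $T\to\infty$,
$$\beta(T):=\sup_{\|f\|\le1}\frac1T\int_0^T\|\langle x\rangle^{-\rho_0}\partial u(t)\|_2\,dt\longrightarrow0 .$$

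*Proof.* Let $e(v)=wv_t^2+G\nabla v\cdot\nabla v$ and $D_K(v)=\int_0^K\!\int av_t^2$. It suffices to show that $T^{-1}\int_0^T\!\int_{B_R}e(u)\to0$, uniformly for $\|f\|\le1$, for each large $R$.

*Step 1.* By (H1), $|x|^2$ is strictly convex along geodesics in $\{|x|\ge R\}$. So the times a geodesic spends in $\overline B_R$ form an interval. Geodesic segments contained in $\overline B_R\cap\{a=0\}$ have length bounded by some $\tau_R$. Otherwise, centering them at their midpoints and passing to a limit would contradict (H2).

*Step 2.* Let $\Pi_n$ be finite-rank orthogonal projections increasing to the identity of $\mathcal H$. We claim that for every $K>0$ there is $n$ such that all undamped solutions satisfy
$$\int_0^K\!\!\int_{B_R}e(v)\le(\tau_R+1)\|v[0]\|^2+nD_K(v)+n\|\Pi_nv[0]\|^2.\tag{5}$$
If not, take counterexamples $v_n$ of norm one. The left side is at most $K$, so $D_K(v_n)\to0$ and $v_n[0]\rightharpoonup0$. By (F1), $\mu$-almost every geodesic stays in $\{a=0\}$ during $[0,K]$. By Step 1, the upper limit of the left side is then at most $\tau_R$, a contradiction.

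*Step 3.* We use the RAGE argument. For $\phi\in\mathcal H$, consider the quadratic form $m^{-1}\sum_{j<m}|\langle U_0(jK)f,\phi\rangle|^2$ in $f$. Its squared Hilbert–Schmidt norm is
$$m^{-2}\sum_{i,j<m}|\langle U_0((i-j)K)\phi,\phi\rangle|^2 .$$
This tends to $0$ as $m\to\infty$, by (F2) and Wiener's theorem. Sum (5) over $m$ consecutive intervals, with $m$ large. With $S=mK$ and $\|v[0]\|\le1$, we get
$$\int_0^S\!\!\int_{B_R}e(v)\le(\tau_R+2)S/K+nD_S(v).$$

*Step 4.* Let $v$ be the undamped solution with the same data as $u$. Duhamel's formula gives $\sup_{t\le S}\|u[t]-v[t]\|^2\le C_SD_S(u)$. Hence
$$\int_0^S\!\!\int_{B_R}e(u)\le2(\tau_R+2)S/K+C_{K,R}D_S(u).$$
Sum this over consecutive intervals of length $S$. By (1), the dissipation terms have a bounded sum. The upper limit of the time averages is therefore at most $2(\tau_R+2)/K$, uniformly in $f$. Since $K$ is arbitrary, the lemma follows. ∎

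**Proposition 2.** There is a function $\kappa$, with $\kappa(M)\to0$ as $M\to\infty$, such that for $1\le r\le T$ and $f\in\mathcal H$,
$$\frac1T\int_0^T\|U(t)f\|_{[r]}^2\,dt\le\kappa(T/r)^2\|f\|^2 .$$

*Proof.* By density, take $f\in C_c^\infty$ with $\|f\|=1$. Let $\varphi=(r^2+|x|^2)^{1/2}$ and $\mathcal Mu=\nabla\varphi\cdot\nabla u+\frac12(\Delta\varphi)u$. Multiplying the equation by $\mathcal Mu$ gives
$$\frac d{dt}\int wu_t\,\mathcal Mu+\int\Big(\varphi''\nabla u\cdot\nabla u-\tfrac14(\Delta^2\varphi)u^2\Big)=-\int au_t\,\mathcal Mu-\mathcal E,$$
where
$$\mathcal E=\int\tfrac12(\nabla\varphi\cdot\nabla w)u_t^2-\tfrac12\big((\nabla\varphi\cdot\nabla)G\big)\nabla u\cdot\nabla u+(G-I)\nabla u\cdot\big(\varphi''\nabla u+\tfrac12u\nabla\Delta\varphi\big).$$
We have $|\nabla\varphi|\le\min(1,|x|/r)$, $|\varphi''|\le C/\varphi$, $|\nabla\Delta\varphi|\le C/\varphi^2$ and $a\le C/|x|$. Hardy's inequality then gives
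$$\|\mathcal Mu\|_2\le C,\qquad\|\sqrt a\,\mathcal Mu\|_2\le Cr^{-1/2},\qquad|\mathcal E|\le Cr^{-1}\|\langle x\rangle^{-\rho_0}\partial u\|_2 .$$
Also $\varphi''\ge r^2\varphi^{-3}I$, and
$$-\Delta^2\varphi=(d-1)(d-3)\varphi^{-3}+6(d-3)r^2\varphi^{-5}+15r^4\varphi^{-7}.$$
Integrate in time, and estimate the damping term by Cauchy–Schwarz and (1). This yields
$$\int_0^T\!\!\int_{B_{2r}}|\nabla u|^2+r^{-2}u^2\le C\big(r+\sqrt{rT}+T\beta(T)\big).$$
Multiplying the equation by $\chi_ru$ gives
$$\int_0^T\!\!\int\chi_rwu_t^2=\Big[\int\chi_r\big(wuu_t+\tfrac12au^2\big)\Big]_0^T+\int_0^T\!\!\int G\nabla u\cdot\nabla(\chi_ru).$$
The bracket is $O(r)$, so $u_t$ satisfies the same bound on $B_r$. Since $T\ge T/r$, we may take $\kappa(M)^2=C\big(M^{-1/2}+\sup_{T\ge M}\beta(T)\big)$. ∎

## 4. Waves that vary slowly in time

In this section $L\ge1$ and $z$ is smooth.

**Lemma 3.** Let $Pz=\psi$ or $Q_Lz=\psi$.

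(a) Suppose that at some time $t$, for all $j\le2d$,
$$\|(L\partial_t)^jz\|_{L^2(B_{2L})}\le AL^{d/2},\qquad|(L\partial_t)^j\psi|\le A\omega_L .$$
Then $|z(t,\cdot)|\le CA$ on $B_L$.

(b) Suppose that $z=0$ for $t\le t_0$, and that $|(L\partial_t)^j\psi|\le A\omega_L$ for $j\le2d$ and $t\le t_0+ML$. Then $|z|\le C_MA$ on $B_L$ for $t\le t_0+ML$.

*Proof.* (a) The functions $z_j(x)=((L\partial_t)^jz)(t,Lx)$ solve uniformly elliptic equations $\operatorname{div}(\tilde G\nabla z_j)=F_j$ on $B_2$, with
$$|F_j|\le C\big(|z_{j+2}|+|x|^{-1}|z_{j+1}|+A|x|^{-5/4}\big).$$
Put $1/q_i=(d-i)/(2d)$ and $1/p_i=1/q_i+5/(4d)$, which is less than $1$. We have $|x|^{-1}\in L^{4d/5}(B_2)$. For $i<d$ we also have $|x|^{-5/4}\in L^{p_i}(B_2)$ and $1/p_i-1/q_{i+1}=7/(4d)$. By induction on $i$, Hölder's inequality and (F3) give
$$\|z_j\|_{L^{q_i}(B_{2-i/d})}\le CA\qquad\text{for } j\le2(d-i).$$
The case $i=d$ is the claim.

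(b) The energy estimate gives $\|(L\partial_t)^jz[t]\|\le CMAL^{d/2-1}$. Apply Hardy's inequality and (a). ∎

**Lemma 4.** Let $Pz=0$ and $\Sigma=\sum_{j\le2d+2}\|(L\partial_t)^jz[t]\|_{[2L]}$. Then for $1\le r\le L$,
$$\|\partial_tz(t)\|_{L^2(B_r)}+\ell(L)^{-1}\|\nabla z(t)\|_{L^2(B_r)}\le C(r/L)^{d/2}\,\Sigma .$$

*Proof.* Put $A=L^{-d/2}\Sigma$. Lemma 3(a) gives $|z_t|+L|z_{tt}|\le CA$ on $B_L$, which proves the bound for $z_t$. It also shows that $F=\operatorname{div}(G\nabla z)$ satisfies
$$|F|\le CA\big(L^{-1}+\langle x\rangle^{-1-\rho'}\big)\quad\text{on } B_L .$$

For $1\le r\le L$, let $h$ be harmonic in $B_r$ with $z-h\in H_0^1(B_r)$. With norms taken on $B_r$, we have $\|\nabla h\|_2\le\|\nabla z\|_2$. Test the equation
$$\operatorname{div}(G\nabla(z-h))=F-\operatorname{div}((G-I)\nabla h)$$
against $z-h$. With $b=\min(\rho_0,1)$, this gives
$$\|\nabla(z-h)\|_2\le Cr\|F\|_2+C\|(G-I)\nabla h\|_2\le Cr\|F\|_2+Cr^{-b}\|\nabla z\|_2 .$$
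In the last step we used the interior sup bound for $\nabla h$ on $B_{r/2}$, and $|G-I|\le Cr^{-b}$ outside $B_{r/2}$.

Let $m(r)$ be the root mean square of $|\nabla z|$ on $B_r$. Since $|\nabla h|^2$ is subharmonic, its mean on $B_{r/2}$ is at most its mean on $B_r$. Therefore
$$m(r/2)\le(1+Cr^{-b})\,m(r)+CA\big(r/L+r^{-\rho'}\big).$$
Iterate over $r=2^{-i}L\ge1$, starting from $m(L)\le CA$. The product of the factors $1+Cr^{-b}$ is bounded, and the last terms sum to at most $CA\ell(L)$. ∎

**Lemma 5.** Let $f\in\mathcal H$ be supported in $B_R$, with $R\le L$. Let $\psi$ be smooth on $\{t\ge0\}$ and vanish for $t\ge ML$. Assume $|(L\partial_t)^j\psi|\le A\omega_L$ for $j\le2d+1$. Then
$$\Big|\int_0^\infty\!\!\int u\psi\Big|\le C_MAR^{d/2}\|f\| .$$

*Proof.* Solve $P^*z=\psi$ with $z=0$ for $t\ge ML$. Time reversal turns $P^*$ into $P$, so Lemma 3(b) gives $|z|+L|z_t|\le C_MA$ on $\{0\}\times B_L$. The integral equals $\langle S_f,z\rangle$. Now apply (4). ∎

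## 5. A quantitative Huygens principle

Let $E_L(t-\tau,x,y)$ be the kernel of $Q_L^{-1}$. Put
$$\Omega=\{(t,x,y):\ |y|<3L,\ \ |x-y|+L<t<2ML\}.$$

**Lemma 6.** For every $M\ge1$ there is $L_M\ge 1$ such that, for $L\ge L_M$, the kernel $E_L$ is smooth on $\Omega$ and
$$|(L\partial_{t,x,y})^\alpha E_L|\le C_{\alpha,M}L^{1-\gamma}\quad\text{on }\Omega,\tag{6}$$
$$|E_L(t,0,0)-\Phi(t)|\le C_ML^{1-\gamma-\rho}\quad\text{for }4L<t<2ML.\tag{7}$$

*Proof.* Rescale space and time by $L$. Then $L^2Q_L$ becomes $\Box+\eta B$, where $\eta=L^{-\rho}$. The coefficients of $B$ and all their derivatives are bounded uniformly in $L$.

For $0\le\lambda\le\eta$, let $E^\lambda$ be the forward kernel of $Q^\lambda=\Box+\lambda B$. Then
$$E_L(t,x,y)=L^{1-d}E^\eta(t/L,x/L,y/L).$$

*Claim.* On the rescaled $\Omega$, every derivative of $E^\lambda$ in $(t,x,y,\lambda)$ is bounded, uniformly for large $L$.

We follow Hadamard's construction [Hö, §17.4], with $(y,\lambda)$ as parameters. The spatial metric $g$ of $Q^\lambda$ is within $O(L^{-\rho_0})$ of the Euclidean metric in every $C^k$ norm. For large $L$, the formula $x=\exp_y(g(y)^{-1/2}\xi)$ therefore defines coordinates on $|\xi|\le3M$, with $\big||\xi|-|x-y|\big|\le\frac12$. This change of variables and its inverse have uniformly bounded derivatives, including those in the parameters.

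Put $X=(t,\xi)$ and $\Gamma=t^2-|\xi|^2$. After division by the coefficient of $\partial_t^2$, the operator becomes
$$\tilde Q=\partial_t^2-\partial_jg^{jk}\partial_k+b\cdot\partial_X,\qquad\text{with } g^{jk}\xi_k=\xi_j\ \text{ by Gauss's lemma}.$$

Let $H_0=E$ and $H_\nu=\nu\,\Box^{-1}H_{\nu-1}$ be the Riesz distributions. They have the following standard properties.

* $H_\nu$ is supported in the forward cone, and inside it is a constant multiple of $\Gamma^{\nu-(d-1)/2}$.
* $H_\nu\in C^k$ when $\nu>k+(d-1)/2$.
* $4\partial_XH_\nu=(\partial_X\Gamma)H_{\nu-1}$ for $\nu\ge1$.
* Every smooth vector field that annihilates $\Gamma$ annihilates $H_\nu$. This follows by analytic continuation in $\nu$.

Define
$$A_0(X)=\exp\Big(-\frac14\int_0^1(b\cdot\partial_X\Gamma)(sX)\frac{ds}s\Big),\qquad A_\nu(X)=-A_0(X)\int_0^1s^{\nu-1}\frac{\tilde QA_{\nu-1}}{A_0}(sX)\,ds .$$
These functions have uniformly bounded derivatives in $(X,y,\lambda)$. With $A_{-1}=0$, they solve
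$$\big(X\cdot\partial_X+\nu+\tfrac14b\cdot\partial_X\Gamma\big)A_\nu=-\tilde QA_{\nu-1}.$$
The listed properties then give
$$\tilde Q\sum_{\nu\le N}A_\nu H_\nu=\delta+(\tilde QA_N)H_N .$$

Up to a smooth normalizing factor depending on $(y,\lambda)$, the kernel $E^\lambda$ is thus $\sum_{\nu\le N}A_\nu H_\nu$ plus a remainder. The remainder is the forward solution for a source that is bounded in $C^k$ jointly in all variables, with $k\to\infty$ as $N\to\infty$. Energy estimates on $0\le t\le2M$, differentiated in the parameters, bound any given number of its derivatives once $N$ is large. On the rescaled $\Omega$ we have $\Gamma\ge\frac14$, so the finite sum also has bounded derivatives. This proves the claim.

For odd $d$, $E^0$ vanishes on $\Omega$ by Huygens' principle. Hence all $(t,x,y)$-derivatives of $E^\eta$ are $O(\eta)$ for odd $d$ and $O(1)$ for even $d$. This is (6). For even $d$, (7) follows from $E^\eta-E^0=O(\eta)$.

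For odd $d$, use Taylor's formula to second order and $\partial_\lambda E^\lambda|_{\lambda=0}=-\Box^{-1}BE^0$. In the original variables,
$$E_L(t,0,0)=-\big[\Box^{-1}(Q_L-\Box)E\big](t,0)+O(L^{1-d-2\rho}).$$
The coefficients of $Q_L-\Box$ vanish near the origin. Away from the origin, $E(\cdot,y)$ is a smooth function of $y$ with values in distributions of $t$. So the bracket equals
$$\int E(\cdot,y)*_t\big((Q_L-\Box)E\big)(\cdot,y)\,dy .$$
Integrate the divergence term by parts and insert the formulas for $E$ and $\partial_rE$. Only the sphere $|y|=t/2>2L$ contributes, and $Q_L=P$ near it. The result is $-\Phi(t)$. ∎

## 6. Decay inside a cone

Let $k\ge0$ and $R\ge1$. Let $f\in D(\mathcal A^k)$ be supported in $B_R$, and write $u^{(k)}=\partial_t^ku$. Take $L\ge\max(R,L_M)$ and $s>0$ with $s_1:=s+8L\le ML$. Write $Q=Q_L$.

Let $\theta(t)=\theta_0((t-s)/L)$, where $\theta_0$ is a fixed smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
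$$\zeta=(1-\theta)\chi_{2L},\qquad h=\zeta u^{(k)}-Q^{-1}\big([P,\zeta]u^{(k)}\big),\qquad v=u^{(k)}-h .$$
Then $h=0$ for $t\le s$. Since $\chi_{2L}=1$ on the support of the coefficients of $Q-P$,
$$Qh=(Q-P)\big((1-\theta)u^{(k)}\big).\tag{8}$$

**Lemma 7.** Let $K=4+8c$ and $V=L^{1-\gamma-k}R^{d/2}\|f\|$.

(a) $\|h[s_1]\|\le C_0\|u^{(k)}[s]\|_{[KL]}$, with $C_0$ independent of $M$.

(b) On $\mathcal D=\{s+5L+|x|\le t\le ML\}$, the function $v$ is smooth and $|(L\partial)^\alpha v|\le C_{\alpha,k,M}V$.

(c) For $s_1\le t\le ML$, we have $\|h[t]-U(t-s_1)h[s_1]\|\le C_{k,M}L^{d/2-1}V$.

*Proof.* (a) Since $a\le C/|x|$,
$$\|(\zeta u^{(k)})[t]\|+L\|[P,\zeta]u^{(k)}(t)\|_2\le C\|u^{(k)}[t]\|_{[4L]} .$$
Apply the energy estimate for $Q$ on $[s,s+8L]$, and then (2).

(b) Let $\tilde u=\partial_t^k(\mathbf 1_{t\ge0}u)$. The distribution $\tilde u-h$ vanishes for $t<0$ and equals $v$ for $t>0$. By (8),
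$$Q(\tilde u-h)=\partial_t^kS_f+(Q-P)(\theta\tilde u).$$
The right side is supported in $[0,s+L]\times\overline B_{2L}$. For $(t,x)\in\mathcal D$, the function $\phi(\tau,y)=E_L(t-\tau,x,y)$ is smooth near that set and satisfies (6) there. Thus
$$(-1)^kv(t,x)=\langle S_f,\partial_\tau^k\phi\rangle+\int_0^\infty\!\!\int u\;\partial_\tau^k\big(\theta\,(Q-P)^*\phi\big)\,dy\,d\tau .\tag{9}$$
The first term is $O(V)$ by (4). The second is $O(L^{-\rho'}V)$ by (3), (6) and Lemma 5. Derivatives in $(t,x)$ fall on $\phi$ and are estimated in the same way.

(c) For $t\ge s_1$ we have $Qv=0$, so $Ph=(Q-P)v$. This source is supported in $B_{2L}$, where (b) applies. By (3), its $L^2$ norm is $O(L^{d/2-2}V)$. Now use (1). ∎

**Proposition 8.** For every $k\ge0$ there are $\varepsilon_k,C_k>0$ with the following property. If $f\in D(\mathcal A^k)$ is supported in $B_R$ with $R\ge1$, then for all $t>0$,
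$$\|(R\mathcal A)^kU(t)f\|_{[\varepsilon_kt]}\le C_k(R/t)^{k+\gamma-d/2}\big(\|f\|+\|(R\mathcal A)^kf\|\big).$$

*Proof.* Normalize the last bracket to be $1$, and put $\sigma=k+\gamma-d/2$. For $\varepsilon\in(0,\frac16)$, to be chosen, set
$$N(T)^2=\frac1T\int_T^{2T}\|R^ku^{(k)}[t]\|_{[\varepsilon T]}^2\,dt .$$
By (1) and (2), $N(T)\le C$ for all $T$.

Choose $s\in[T,3T/2]$ with $\|R^ku^{(k)}[s]\|_{[\varepsilon T]}\le\sqrt2\,N(T)$. Take $L=\varepsilon T/K$ and $M=4K/\varepsilon$, so that $ML=4T$. Lemma 7 applies as soon as $T\ge C_\varepsilon R$. Moreover $s_1\le2T$ and $[2T,4T]\times B_{2\varepsilon T}\subset\mathcal D$.

Since $R\ge1$ and $\gamma\ge d$, we have $R^kL^{d/2-1}V\le C_{k,\varepsilon}(R/T)^\sigma$. Parts (b) and (c) of Lemma 7 therefore give, for $2T\le t\le4T$,
$$\|R^ku^{(k)}[t]\|_{[2\varepsilon T]}\le\|U(t-s_1)R^kh[s_1]\|_{[2\varepsilon T]}+C_{k,\varepsilon}(R/T)^\sigma .$$
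Take the root mean square in $t$. Apply Proposition 2 on an interval of length $4T$ with $r=2\varepsilon T$, and then Lemma 7(a). We obtain
$$N(2T)\le C_1\kappa(2/\varepsilon)\,N(T)+C_{k,\varepsilon}(R/T)^\sigma,$$
where $C_1$ is independent of $\varepsilon$.

Fix $\varepsilon$ so that $C_1\kappa(2/\varepsilon)\le2^{-\sigma-1}$. Then $n(T)=(T/R)^\sigma N(T)$ satisfies $n(2T)\le\frac12n(T)+C$ for $T\ge C_\varepsilon R$. It is bounded for $T\le2C_\varepsilon R$, hence bounded for all $T$.

Finally, (2) gives
$$\|u^{(k)}[t]\|_{[\varepsilon t/4]}\le C\|u^{(k)}[t']\|_{[\varepsilon t/2]}\qquad\text{for } t-\frac{\varepsilon t}{4c}\le t'\le t .$$
Averaging over these $t'$ yields $\|R^ku^{(k)}[t]\|_{[\varepsilon t/4]}\le C_\varepsilon N(t/2)$. ∎

## 7. Proof of Theorem A

Let $\varepsilon=\frac12\min_{k\le2d+2}\varepsilon_k$. By (1) and Hardy's inequality, we may assume that $t$ is large. Write
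$$Y(f)=\|\langle x\rangle^{-\gamma}\partial_tu(t)\|_{L^2(B_{\varepsilon t})}+\ell(t)^{-1}\|\langle x\rangle^{-\gamma}\nabla u(t)\|_{L^2(B_{\varepsilon t})} .$$

**Step 1: compactly supported data.** We claim that if $f\in\mathcal H$ is supported in $B_R$, with $1\le R\le t$, then
$$Y(f)\le C(R/t)^\gamma\big(R^{-d/2}+(R/t)^{d/2}\big)\|f\| .\tag{10}$$

Choose $\vartheta\in C_c^\infty(0,1)$ with $\int\vartheta=1$ and $\int s^j\vartheta(s)\,ds=0$ for $1\le j<d$. Put
$$f^\flat=\int_0^1\vartheta(s)U(Rs)f\,ds,\qquad g=-\int_0^1\Big(\int_\tau^1\vartheta(s)\frac{(s-\tau)^{d-1}}{(d-1)!}\,ds\Big)U(R\tau)f\,d\tau .$$
Taylor's formula gives
$$f=f^\flat+(R\mathcal A)^dg .$$
This holds first for $f\in D(\mathcal A^d)$, and then for all $f$ because $\mathcal A^d$ is closed. Both $f^\flat$ and $g$ are supported in $B_{(1+c)R}$. Moreover
$$\|(R\mathcal A)^kf^\flat\|\le C_k\|f\|\ \text{ for all }k,\qquad \|g\|+\|(R\mathcal A)^dg\|\le C\|f\| .$$

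Proposition 8 with $k=d$ gives $Y((R\mathcal A)^dg)\le C(R/t)^{\gamma+d/2}\|f\|$.

For the solution with data $f^\flat$, apply Lemma 4 with $L=\varepsilon t$. Proposition 8 gives $\Sigma\le C(R/t)^{\gamma-d/2}\|f\|$. So the left side of Lemma 4 is at most
$$Cr^{d/2}R^{-d/2}(R/t)^\gamma\|f\| .$$
Multiply by $r^{-\gamma}$ and sum over dyadic $r$. Since $\gamma>d/2$, this proves (10).

**Step 2: general data.** Choose $J$ with $2^{J+1}\le t<2^{J+2}$. Write $f=\sum_{j=0}^Jf^j+f^\infty$, where
$$f^0=\chi_1f,\qquad f^j=(\chi_{2^j}-\chi_{2^{j-1}})f,\qquad f^\infty=(1-\chi_{2^J})f .$$
The exterior Hardy inequality
$$\||x|^{-1}f_0\|_{L^2(|x|>r)}\le\tfrac2{d-2}\|\nabla f_0\|_{L^2(|x|>r)}$$
gives $\|f^j\|\le C2^{-j\gamma}\mathcal N(f)$ and $\|f^\infty\|\le Ct^{-\gamma}\mathcal N(f)$. Apply (10) to each $f^j$ and (1) to $f^\infty$:
$$Y(f)\le Ct^{-\gamma}\mathcal N(f)\Big(1+\sum_{j\le J}\big(2^{-jd/2}+(2^j/t)^{d/2}\big)\Big)\le Ct^{-\gamma}\mathcal N(f).$$
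On $|x|\ge\varepsilon t$ the weight is $O(t^{-\gamma})$, so (1) suffices there. This proves the bounds for $\partial_tu$ and $\nabla u$.

Integrating the bound for $\partial_tu$ shows that $u(t)$ converges in $\langle x\rangle^\gamma L^2$ at the rate $t^{1-\gamma}$. The limit has zero gradient, and it lies in $L^{2d/(d-2)}$ by the energy bound. Hence it is zero. ∎

## 8. Proof of Theorem B

Constants may now depend on $f\in C_c^\infty$. Fix a large integer $J$. By Proposition 8 and Lemma 3(a), there is $\varepsilon\in(0,1)$ such that for large $t$, $|x|\le\varepsilon t$ and $j\le J$,
$$|\partial_t^ju|\le Ct^{1-\gamma-j}.\tag{11}$$
This also holds when $\rho=0$.

For $\rho>0$, Lemma 4 gives in addition $\|\nabla\partial_t^ju\|_{L^2(B_r)}\le Cr^{d/2}t^{-\gamma-j}$ for $1\le r\le\varepsilon t$. Consider the equation
$$\operatorname{div}(G\nabla\partial_t^ju)=w\partial_t^{j+2}u+a\partial_t^{j+1}u$$
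on the ball $B(x,\langle x\rangle/2)$, rescaled to unit size. Apply interior $W^{2,p}$ estimates and then Schauder estimates. After decreasing $\varepsilon$, we get for $j\le J-4$
$$|\nabla\partial_t^ju|+\langle x\rangle|\nabla^2\partial_t^ju|\le Ct^{-\gamma-j}.\tag{12}$$

Fix $M=16/\varepsilon$. For large $T$, use the splitting $u=v+h$ of Section 6 with $k=0$, $L=T/M$ and $s=T/2$.

By (8), (3), (11) and (12),
$$|(L\partial_t)^jQh|\le CT^{1-\gamma-\rho'}\omega_L\qquad\text{for } t\le T,\ j\le2d .$$
Lemma 3(b) gives $h(T,x)=O(T^{1-\gamma-\rho'})$ on $B_L$.

In formula (9) for $v(T,x)$, the second term is $O(T^{1-\gamma-\rho'})$. For $x$ in a fixed compact set, (6) shows that the first term is $\mathfrak mE_L(T,0,0)+O(T^{-\gamma})$. We conclude by (7). ∎

As a check, take $d=3$, $a=0$, $G=I$ and $w=1+4m_0/r$ near infinity. The formula gives $\Phi(t)=-2m_0/(\pi t^3)$, which is the constant in Price's law [H].

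## 9. Proof of Theorem C

**Part 1.** Take data with $\mathfrak m\ne0$. Since $u(t)=-\int_t^\infty\partial_tu$, Theorem B reduces the claim to finding coefficients with $t^{\gamma-1}\Phi(t)\not\to0$. For even $d$, all admissible coefficients have this property.

For odd $d$, take $w=1$, $G=I$ and $a$ radial. Then (H2) holds trivially. Writing $p(z)^2=\sum_{j=0}^{d-3}p_jz^j$, we have
$$\Phi(2r)=-\tfrac12|\mathbb S^{d-1}|\sum_{j=0}^{d-3}p_j\big(\tfrac12\partial_r\big)^{j+1}\big(r^{3-d+j}a(r)\big).$$
The right side maps $a=r^{-1-z}$ to $\Lambda(z)r^{1-d-z}$, where $\Lambda$ is a real polynomial of exact degree $d-2$. Choose a real $b\ne0$ with $\Lambda(\rho+ib)\ne0$. Take a smooth $a\ge0$ equal to $r^{-1-\rho}(1+\cos(b\log r))$ for large $r$. Then
$$r^{\gamma-1}\Phi(2r)=\Lambda(\rho)+\operatorname{Re}\big(\Lambda(\rho+ib)r^{-ib}\big),$$
which does not tend to $0$.

**Part 2.** Let $d$ be even. Take $w=1$, $G=I$ and
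$$a=\eta\,\langle x\rangle^{-1}\big(1+x_1/\langle x\rangle\big),\qquad0<\eta\le1 .$$
Take $f_0=0$ and $f_1\in C_c^\infty$ with $\int f_1=1$.

Here $\mathcal E=0$ in Proposition 2, so the compactness argument of Lemma 1 is not used. All other constants depend only on bounds for the coefficients. They are therefore uniform in $\eta$, and so is (11).

We repeat the proof of Theorem B. Since $Q_L-P=-\chi_La\partial_t$, the right side of (3) can be replaced by $C\eta L\omega_L|\partial_t\phi|$. Thus (12) is not needed, and both $h(T,0)$ and the second term of (9) are $O(\eta T^{1-d})$. The proof of Lemma 6, with the present $\eta$, gives $E_L(T,0,0)=c_dT^{1-d}+O(\eta T^{1-d})$. Hence
$$|u(t,0)-c_dt^{1-d}|\le C\eta t^{1-d}+Ct^{-d}.$$
Fix $\eta$ with $C\eta<|c_d|/2$. As in Part 1, it follows that
$$\limsup_{t\to\infty}t^d|u_t(t,0)|>0.\tag{13}$$

On $B_{\varepsilon t}$ we have $\Delta u=u_{tt}+au_t$. Apply (11) to the time derivative of this equation, rescale to the unit ball, and use $W^{2,2d/3}\subset C^{1/2}$. After decreasing $\varepsilon$, we obtain
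$$|u_t(t,y)-u_t(t,0)|\le Ct^{-d}(|y|/t)^{1/2}\quad\text{on }B_{\varepsilon t}.$$
Subtract from $u$ the Newtonian potential of $\mathbf 1_{B_{\varepsilon t}}\Delta u$. By (11), the difference is a harmonic function of size $O(t^{1-d})$ on $B_{\varepsilon t}$. So, uniformly for $|x|\le1$,
$$\begin{aligned}\partial_1u(t,x)&=\frac1{|\mathbb S^{d-1}|}\int_{B_{\varepsilon t}}\frac{x_1-y_1}{|x-y|^d}\,a(y)u_t(t,y)\,dy+O(t^{-d})\\&=-\frac{u_t(t,0)}{|\mathbb S^{d-1}|}\int_{2<|y|<\varepsilon t}\frac{y_1a(y)}{|y|^d}\,dy+O(t^{-d})\\&=-\frac\eta d\,u_t(t,0)\log t+O(t^{-d}).\end{aligned}$$
Together with (13), this proves Part 2.

**Part 3.** Let $a=0$, $0\le\delta<\gamma$, and let $f\ne0$ be supported in $B_1$. The energy is conserved and is carried by $B_{1+ct}$. Hence $\|\langle x\rangle^{-\delta}\partial u(t)\|_2\gtrsim t^{-\delta}$, so the weight on the solution cannot be lowered to $\delta$.

The data $(u(t),-u_t(t))$ have $\delta$-weighted norm $O(t^\delta)$, and they evolve in time $t$ into $(f_0,-f_1)$. So the weight on the data cannot be lowered either. ∎
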